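\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dl}{\,d\lambda_{n}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exact effectiveness of the strong openness conjecture]
{A monotonicity formula and exact effectiveness of Demailly's strong openness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U05, 32A36, 32W05, 14F18}
\keywords{strong openness conjecture, effectiveness, multiplier ideal sheaf,
jumping number, Bergman kernel, monotonicity formula}

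\begin{abstract}
In this article, we prove a monotonicity formula which compares weighted and
unweighted Bergman kernels on the sublevel sets of a plurisubharmonic function,
for every increasing log-concave gain. It shows that Guan's sharp form of the
Guan--Zhou effectiveness theorem is the first of a monotone family of bounds.
On a bounded domain these bounds converge to the exact jumping number, with an
explicit and optimal rate. The effective criterion for
$(F,z_{0})\in\I(p\varphi)_{z_{0}}$ thereby becomes necessary and sufficient.
We also obtain such a criterion for $\I(p\varphi)_{z_{0}}=\I(\varphi)_{z_{0}}$
in which no jumping number appears.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: effectiveness of the strong openness conjecture}
$\\$

For a plurisubharmonic function $\varphi\not\equiv-\infty$, the multiplier ideal
sheaf $\I(\varphi)$ consists of the holomorphic germs $f$ for which
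$|f|^{2}e^{-\varphi}$ is locally integrable. Demailly (see \cite{Dem})
conjectured that
$$\I(\varphi)=\I_{+}(\varphi):=\cup_{p>1}\I(p\varphi).$$
Guan and Zhou \cite{GZopen} proved this, after the two-dimensional results of
Favre--Jonsson \cite{FJ} and Jonsson--Musta\c{t}\u{a} \cite{JM}, and after
Berndtsson \cite{Bopen} had settled the case $\I(\varphi)=\Oo$.

Let $D\subset\mathbb{C}^{n}$ be a pseudoconvex domain containing $z_{0}$, let
$\varphi<0$ be plurisubharmonic on $D$, and let $F\in\Oo(D)$. Write
$$c:=2c_{z_{0}}^{F}(\varphi)=\sup\{q\geq0:(F,z_{0})\in\I(q\varphi)_{z_{0}}\}.$$
We assume $c<+\infty$, since otherwise there is nothing to estimate. This forces
$\varphi(z_{0})=-\infty$. Put $J:=\I_{+}(c\varphi)_{z_{0}}$, and for an open set
$W\ni z_{0}$ and $f\in\Oo(W)$ put
$$C_{f}(W):=\inf\Big\{\int_{W}|f_{1}|^{2}\dl:\ f_{1}\in\Oo(W),\ (f_{1}-f,z_{0})\in J\Big\}.$$
Thus $C_{F}(D)$ is the quantity $K^{-1}_{\varphi,F}(z_{0})$ of \cite{GZeff}.

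\begin{Theorem}\label{t:known}\cite{GZeff,Guan}
Assume that

$1)$ $\int_{D}|F|^{2}e^{-\varphi}\dl\leq C_{1}$;

$2)$ $K^{-1}_{\varphi,F}(z_{0})\geq C_{2}>0$.

\noindent Then $(F,z_{0})\in\I(p\varphi)_{z_{0}}$ for every $p>1$ with
$\frac{p}{p-1}>\frac{C_{1}}{C_{2}}$.
\end{Theorem}

Guan and Zhou \cite{GZeff} obtained this with $((p-1)(2p-1))^{-1/p}$ in place of
$\frac{p}{p-1}$. The function $\frac{p}{p-1}$ is due to Guan \cite{Guan}, and no
larger function is possible. Bao and Guan \cite{BG1,BG2} gave an equivalent form
in terms of $\xi$-Bergman kernels. Nguyen and Wang \cite{NW} refined the bound to
\begin{equation}\label{e:NW}
(c-1)\int_{D}|F|^{2}(e^{-\varphi}-1)\dl\geq K^{-1}_{\varphi,F}(z_{0}).
\end{equation}
There are also versions in $L^{p}$ \cite{GY}, for quasi-plurisubharmonic weights
\cite{NW,XZ}, and for several weights \cite{Tak}.

These are all sufficient conditions, and for a given pair $(F,\varphi)$ they can
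be far from the truth. Take $D=\Delta$, $z_{0}=0$, $F=1$, $1<\alpha<\beta$, and
\begin{equation}\label{e:example}
\varphi=\max\Big\{\frac{1}{\alpha}\log|z|^{2},\ \frac{1}{\beta}(\log|z|^{2}+\alpha R)-R\Big\}.
\end{equation}
As $R\to+\infty$, the range given by Theorem \ref{t:known} or by \eqref{e:NW}
shrinks to $p\leq\alpha$, whereas the true range is $p<\beta$. This leads to the
following question.

\begin{Question}\label{q:exact}
Can the bound in Theorem \ref{t:known} be improved systematically, for every pair
$(F,\varphi)$, until it gives the whole range of $p$?
\end{Question}

\subsection{Exact effectiveness of the strong openness conjecture}
$\\$

Let $D_{t}:=\{z\in D:\varphi(z)<-t\}$. For $t\geq0$ we define
$$\Theta(t):=\inf_{f}\frac{\int_{D_{t}}|f|^{2}e^{-\varphi-t}\dl}{C_{f}(D_{t})}.$$
Here $f$ runs over the holomorphic functions on $D_{t}$ with $(f,z_{0})\notin J$
for which the numerator is finite, and $\inf\emptyset=+\infty$. Under conditions
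1) and 2), the choice $f=F$ gives $\Theta(0)\leq C_{1}/C_{2}$.

Our answer to Question \ref{q:exact} is as follows.

\begin{Theorem}\label{t:exact}
Assume that conditions $1)$ and $2)$ hold.

$(a)$ $\Theta$ is nonincreasing, $c>1$, and for all $t\geq0$
$$\frac{c}{c-1}\leq\Theta(t)\leq\Theta(0)\leq\frac{C_{1}}{C_{2}}.$$

$(b)$ If $D$ is bounded, then $\lim_{t\to+\infty}\Theta(t)=\frac{c}{c-1}$, and
for every $p>1$
$$(F,z_{0})\in\I(p\varphi)_{z_{0}}\quad\Longleftrightarrow\quad
\frac{p}{p-1}>\Theta(t)\ \text{ for some }t\geq0.$$

$(c)$ If $1<p<q$ and $\int_{D}|F|^{2}e^{-q\varphi}\dl\leq C_{3}$, then for all
$t\geq0$
\begin{equation}\label{e:rate}
\frac{1}{\Theta(t)}\geq\frac{p-1}{p}\Big(1-\frac{C_{3}}{C_{2}}e^{-(q-p)t}\Big).
\end{equation}
The rate $q-p$ cannot be replaced by a larger number.
\end{Theorem}

For a single value of $t$, the inequality $\frac{c}{c-1}\leq\Theta(t)$ is Guan's
theorem on $D_{t}$. What is new is the monotonicity, the converse $(b)$, and the
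effective converse $(c)$. Note that \eqref{e:rate} depends on $n$, $D$, $F$ and
$\varphi$ only through $C_{3}/C_{2}$.

For the openness conjecture no infimum is needed. Let $K_{D_{t}}$ be the Bergman
kernel of $D_{t}$ on the diagonal, and let $K_{D_{t},\varphi}$ be the one with
weight $e^{-\varphi}$. Write $x_{+}:=\max\{x,0\}$.

\begin{Corollary}\label{c:open}
If $D$ is bounded and $\varphi(z_{0})=-\infty$, then
$$t\longmapsto\frac{e^{t}K_{D_{t},\varphi}(z_{0})}{K_{D_{t}}(z_{0})}$$
is nondecreasing and tends to $\big(1-\frac{1}{2c^{1}_{z_{0}}(\varphi)}\big)_{+}$.
At $t=0$ it is at least $\big(K_{D}(z_{0})\int_{D}e^{-\varphi}\dl\big)^{-1}$.
\end{Corollary}

\subsection{Exact effectiveness for the whole multiplier ideal}
$\\$

The definitions of $K_{\varphi,F}$ and $\Theta$ involve the jumping number that is
being estimated. For the equality of ideals in Demailly's conjecture this can be
avoided.

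Let $D$ be bounded, $\varphi<0$ and $\varphi(z_{0})=-\infty$. Let $\m$ be the
maximal ideal of $\Oo_{z_{0}}$, and put $I:=\I(\varphi)_{z_{0}}$. The
finite-dimensional space $V:=I/\m I$ carries two Hermitian norms
$$|v|^{2}_{t,0}:=\inf_{f}\int_{D_{t}}|f|^{2}\dl,\qquad
|v|^{2}_{t,1}:=\inf_{f}\int_{D_{t}}|f|^{2}e^{-\varphi-t}\dl,$$
where $f\in\Oo(D_{t})$, and the germ $(f,z_{0})$ lies in $I$ and has class $v$. Let
$$\Lambda(t):=\max_{v\neq0}\frac{|v|^{2}_{t,1}}{|v|^{2}_{t,0}}.$$

\begin{Theorem}\label{t:ideal}
$\Lambda$ is finite and nonincreasing on $[0,+\infty)$, and for every $p>1$
$$\I(p\varphi)_{z_{0}}=\I(\varphi)_{z_{0}}\quad\Longleftrightarrow\quad
\frac{p}{p-1}>\Lambda(t)\ \text{ for some }t\geq0.$$
\end{Theorem}

\subsection{A monotonicity formula for Bergman kernels with a gain}\label{sub:mono}
$\\$

In this subsection $D$ is any pseudoconvex domain, and $\varphi$ is
plurisubharmonic on $D$ with $\varphi(z_{0})=-\infty$. No sign is imposed on
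$\varphi$.

By a \emph{gain} we mean a function $k$ on $\mathbb{R}$ which, for some $a\geq0$,
vanishes on $(-\infty,a]$ and is positive, nondecreasing and log-concave on
$(a,+\infty)$. A formula such as $k=e^{x}$ refers to $x>0$. Put
$$\rho_{k}(q):=\Big(q\int_{0}^{+\infty}k(x)e^{-qx}dx\Big)^{-1}\quad(q>0),
\qquad\rho_{k}(+\infty):=\frac{1}{k(0+)},$$
with $1/\infty=0$ and $1/0=+\infty$. For instance, $\rho_{k}(q)=(1-s/q)_{+}$ for
$k=e^{sx}$, and $\rho_{k}(q)=(q-1)_{+}$ for $k=e^{x}-1$.

By a \emph{functional} we mean a linear form $\xi$ on $\Oo_{z_{0}}$ which vanishes
on some power of $\m$. Following Bao and Guan \cite{BG1}, we consider
\begin{align*}
K_{\xi}(t)&:=\sup\Big\{|\xi(f)|^{2}:f\in\Oo(D_{t}),\ \int_{D_{t}}|f|^{2}\dl\leq1\Big\},\\
K^{k}_{\xi}(t)&:=\sup\Big\{|\xi(f)|^{2}:f\in\Oo(D_{t+a}),\
\int_{D_{t+a}}|f|^{2}k(-\varphi-t)\dl\leq1\Big\}.
\end{align*}
Both are finite and nondecreasing in $t$. For $\xi\neq0$ let
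$$\gamma(\xi):=\sup\{q\geq0:\xi\text{ does not vanish on }\I(q\varphi)_{z_{0}}\}.$$
By Skoda's integrability theorem, $\gamma(\xi)\in(0,+\infty]$. This is essentially
the $\xi$-complex singularity exponent of Bao, Guan and Yuan \cite{BGY}, which
they related to the exponential growth rate of $K_{\xi}(t)$.

The results above are all derived from the following proposition.

\begin{Proposition}\label{p:mono}
For every gain $k$, every functional $\xi$ and every $q>0$, the function
$$t\longmapsto e^{-qt}\big(K^{k}_{\xi}(t)-\rho_{k}(q)K_{\xi}(t)\big)$$
is nondecreasing on $\mathbb{R}$.
\end{Proposition}

No relation between $q$ and the singularity of $\varphi$ is required here.

\begin{Corollary}\label{c:ratio}
On the set where $K_{\xi}(t)>0$, the ratio
$r^{k}_{\xi}(t):=K^{k}_{\xi}(t)/K_{\xi}(t)$ has the following properties.

$(i)$ It is nondecreasing.

$(ii)$ $r^{k}_{\xi}(t)\leq\rho_{k}(\gamma(\xi))$.

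$(iii)$ $r^{k}_{\xi}(t)\geq\rho_{k}(q)\big(1-e^{qt}K_{\xi}(0)/K_{\xi}(t)\big)$
for all $t\geq0$ and $q>0$.

$(iv)$ If $D$ is bounded, then $\lim_{t\to+\infty}r^{k}_{\xi}(t)=\rho_{k}(\gamma(\xi))$.
\end{Corollary}

\begin{Remark}
Several known results are special cases. For $k=\mathbb{I}_{(a,+\infty)}$,
property $(i)$ expresses the convexity of $\log K_{\xi}(t)$, which goes back to
Berndtsson \cite{B09} and Berndtsson--Lempert \cite{BL}. By Lemma \ref{l:dual}
below, property $(ii)$ at $t=0$ gives Theorem \ref{t:known} for $k=e^{x}$ and
\eqref{e:NW} for $k=e^{x}-1$. So \eqref{e:NW} also improves monotonically to the
exact value.
\end{Remark}

The use of dual norms and of soft cut-offs is taken from \cite{BL}, and the main
analytic input is Berndtsson's curvature inequality \cite{B09}. The new step is
Lemma \ref{l:hilbert}, on positively curved families of Hilbert norms. It is in
the spirit of the matrix-valued Pr\'ekopa theorem \cite{Rau}, but we do not use
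that theorem. The monotonicity results of \cite{Guan} and \cite[Theorem A]{NW}
concern a single family of minimal integrals modulo a multiplier ideal. They
correspond to \eqref{e:growth} below.

\section{Proof of the exact effectiveness}

In this section we assume Proposition \ref{p:mono}, which is proved in
Section \ref{s:mono}.

\subsection{Two lemmas}
$\\$

For an ideal $E\subset\Oo_{z_{0}}$, let $E^{\perp}$ be the space of functionals
vanishing on $E$. Let $A^{2}(D_{t})$ be the Bergman space of $D_{t}$, with norm
$\|\cdot\|$. The next two lemmas are known (for the first, compare \cite{BG2}),
and short proofs are included in Section \ref{s:prep}.

\begin{Lemma}\label{l:dual}
For $f\in A^{2}(D_{t})$,
$$\inf\{\|f_{1}\|^{2}:f_{1}\in A^{2}(D_{t}),\ (f_{1}-f,z_{0})\in E\}
=\sup_{\xi\in E^{\perp},\,K_{\xi}(t)>0}\frac{|\xi(f)|^{2}}{K_{\xi}(t)},$$
and this number is positive if $(f,z_{0})\notin E$. For every functional $\xi$,
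$$\inf_{\eta\in E^{\perp}}K_{\xi+\eta}(t)
=\sup\{|\xi(f)|^{2}:\|f\|\leq1,\ (f,z_{0})\in E\}.$$
\end{Lemma}

\begin{Lemma}\label{l:jet}
Let $D$ be bounded, $q>0$, $g\in\I(q\varphi)_{z_{0}}$ and $N\geq0$ an integer.
Then there is $f\in\Oo(D)$ with $\int_{D}|f|^{2}e^{-q\varphi}\dl<+\infty$ and
$(f-g,z_{0})\in\m^{N+1}$.
\end{Lemma}

\subsection{Proof of Corollary \ref{c:ratio}}
$\\$

We drop $\xi$ from the notation. First we note that $\rho_{k}$ is nondecreasing and
continuous on $(0,+\infty]$. Indeed,
$1/\rho_{k}(q)=\int_{0}^{+\infty}k(y/q)e^{-y}dy$. By log-concavity this is finite
exactly when $q>\lim_{x\to+\infty}(\log k)'(x)$. Continuity then follows from
dominated and monotone convergence.

$(i)$ Let $t_{1}<t_{2}$ and $K(t_{1})>0$. If $K(t_{2})=K(t_{1})$, the claim holds
because $K^{k}$ is nondecreasing. Otherwise choose $q>0$ with
$e^{-qt_{1}}K(t_{1})=e^{-qt_{2}}K(t_{2})$. Proposition \ref{p:mono} gives
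$e^{-qt_{1}}K^{k}(t_{1})\leq e^{-qt_{2}}K^{k}(t_{2})$, and we divide.

$(ii)$ If $\gamma=+\infty$, the claim is the trivial bound $k(0+)K^{k}\leq K$.
Otherwise take $\gamma<q_{1}<q_{2}<q$. Since $\xi$ vanishes on
$\I(q_{1}\varphi)_{z_{0}}$, the kernel with gain $e^{q_{1}x}$ is identically zero.
Proposition \ref{p:mono} for this gain and the exponent $q_{2}$ shows that
\begin{equation}\label{e:growth}
e^{-q_{2}t}K(t)\ \text{ is nonincreasing.}
\end{equation}
Moreover $K^{k}(t)\leq K(t+a+1)/k(a+1)$. Hence the nondecreasing function
$e^{-qt}(K^{k}(t)-\rho_{k}(q)K(t))$ tends to $0$ as $t\to+\infty$, and so it is
nonpositive. Now let $q\downarrow\gamma$.

$(iii)$ Proposition \ref{p:mono} and $K^{k}(0)\geq0$ give
$$e^{-qt}\big(K^{k}(t)-\rho_{k}(q)K(t)\big)\geq-\rho_{k}(q)K(0).$$

$(iv)$ Let $0<q<q'<\gamma$. By Lemma \ref{l:jet} there is $f\in\Oo(D)$ with
$\xi(f)\neq0$ and $A:=\int_{D}|f|^{2}e^{-q'\varphi}\dl<+\infty$. Since
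$\int_{D_{t}}|f|^{2}\dl\leq Ae^{-q't}$, we have
\begin{equation}\label{e:lower}
K(t)\geq A^{-1}|\xi(f)|^{2}e^{q't}.
\end{equation}
By $(iii)$, $\lim_{t\to+\infty}r^{k}(t)\geq\rho_{k}(q)$. Let $q\uparrow\gamma$ and
use $(ii)$. \qed

\subsection{Proof of Theorem \ref{t:exact} and Corollary \ref{c:open}}
$\\$

Take $k=e^{x}$ and write $r_{\xi}=r_{\xi}^{k}$, so that $\rho_{k}(q)=(1-1/q)_{+}$.
As $e^{-\varphi-t}\geq1$ on $D_{t}$, every competitor in the definition of
$\Theta(t)$ lies in $A^{2}(D_{t})$. Applying Lemma \ref{l:dual} with $E=J$ and
exchanging the two suprema, we obtain
\begin{equation}\label{e:Theta}
\frac{1}{\Theta(t)}=\sup\{r_{\xi}(t):\xi\in J^{\perp},\ K_{\xi}(t)>0\}.
\end{equation}

The set of admissible $\xi$ grows with $t$, so Corollary \ref{c:ratio}$(i)$ shows
that $\Theta$ is nonincreasing. Every nonzero $\xi\in J^{\perp}$ has
$\gamma(\xi)\leq c$, so Corollary \ref{c:ratio}$(ii)$ gives
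$$0<\frac{C_{2}}{C_{1}}\leq\frac{1}{\Theta(0)}\leq\frac{1}{\Theta(t)}
\leq\Big(1-\frac1c\Big)_{+}.$$
This proves $(a)$.

Since $(F,z_{0})\notin J$, Lemma \ref{l:dual} provides $\xi\in J^{\perp}$ with
$\xi(F)\neq0$. As $(F,z_{0})\in\I(q\varphi)_{z_{0}}$ for all $q<c$, we have
$\gamma(\xi)=c$. If $D$ is bounded, Corollary \ref{c:ratio}$(iv)$ and
\eqref{e:Theta} give $\Theta(t)\to\frac{c}{c-1}$. Thus $\frac{p}{p-1}>\Theta(t)$
holds for some $t$ if and only if $p<c$. By the strong openness theorem
\cite{GZopen}, the latter is equivalent to $(F,z_{0})\in\I(p\varphi)_{z_{0}}$.
This proves $(b)$.

For $(c)$, let $\xi\in J^{\perp}$ with $\xi(F)\neq0$. As in \eqref{e:lower},
$K_{\xi}(t)\geq C_{3}^{-1}|\xi(F)|^{2}e^{qt}$. Corollary \ref{c:ratio}$(iii)$ with
the exponent $p$ then gives
$$\frac{1}{\Theta(t)}\geq r_{\xi}(t)\geq\frac{p-1}{p}
\Big(1-C_{3}e^{-(q-p)t}\frac{K_{\xi}(0)}{|\xi(F)|^{2}}\Big).$$
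By Lemma \ref{l:dual}, the infimum of $K_{\xi}(0)/|\xi(F)|^{2}$ over these $\xi$
is $K_{\varphi,F}(z_{0})\leq1/C_{2}$. This proves \eqref{e:rate}. The optimality
of the rate is shown in Subsection \ref{sub:rate}.

Corollary \ref{c:open} is Corollary \ref{c:ratio} for $\xi(f)=f(z_{0})$ and
$k=e^{x}$. Its last assertion follows by testing $K_{D,\varphi}(z_{0})$ with the
constant function $1$. \qed

\subsection{Proof of Theorem \ref{t:ideal}}
$\\$

By the Artin--Rees lemma, $I\cap\m^{N+1}\subset\m I$ for large $N$. This has two
consequences. By Lemma \ref{l:jet}, every $v\in V$ has a representative for which
both integrals are finite. Also, every $\ell\in V^{*}$, viewed as a linear form on
$I$, extends to a functional $\xi$. Since functionals are bounded on
$A^{2}(D_{t})$, the forms $|\cdot|_{t,0}$ and $|\cdot|_{t,1}$ are indeed norms, and
$\Lambda(t)<+\infty$.

We compute the dual norms, again with $k=e^{x}$. If
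$\int_{D_{t}}|f|^{2}e^{-\varphi}\dl<+\infty$, then $(f,z_{0})\in I$. Hence
$|\ell|^{2}_{t,1}=K^{k}_{\xi}(t)$ for every extension $\xi$ of $\ell$. By the
second part of Lemma \ref{l:dual}, $|\ell|^{2}_{t,0}$ is the infimum of
$K_{\xi}(t)$ over these extensions. Therefore
$$\frac{1}{\Lambda(t)}=\min_{\ell\neq0}r_{\ell}(t),\qquad
r_{\ell}(t):=\frac{|\ell|^{2}_{t,1}}{|\ell|^{2}_{t,0}}=\sup_{\xi|_{I}=\ell}r_{\xi}(t).$$
For $\ell\neq0$, the number $\gamma(\xi)$ is at least $1$ and depends only on
$\ell$. We call it $\gamma(\ell)$. By Corollary \ref{c:ratio}, $r_{\ell}(t)$ is
nondecreasing with limit $1-1/\gamma(\ell)$. In particular $\Lambda$ is
nonincreasing.

Suppose that $\I(p\varphi)_{z_{0}}\neq I$. By Nakayama's lemma some $\ell\neq0$
vanishes on $\I(p\varphi)_{z_{0}}$. Then $\gamma(\ell)\leq p$, and so
$\Lambda(t)\geq\frac{p}{p-1}$ for all $t$.

Suppose that $\I(p\varphi)_{z_{0}}=I$. By \cite{GZopen}, applied to finitely many
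generators, $\I(q\varphi)_{z_{0}}=I$ for some $q>p$. Then $\gamma(\ell)\geq q$ for
all $\ell\neq0$. The open sets $\{r_{\ell}(t)>1-1/p\}$ therefore increase with $t$
and cover the compact space of lines in $V^{*}$. One of them is the whole space,
which means that $\Lambda(t)<\frac{p}{p-1}$. \qed

\section{Proof of the monotonicity formula}\label{s:mono}

\subsection{A lemma used to prove Proposition \ref{p:mono}}
$\\$

The following lemma is proved in Subsection \ref{sub:hilbert}.

\begin{Lemma}\label{l:hilbert}
Let $0<q\leq\kappa$. Let $T(t)$, $t\in\mathbb{R}$, be a $C^{2}$ family of bounded,
positive, invertible operators on a Hilbert space, such that
\begin{equation}\label{e:curv}
T'\leq0,\qquad T''\leq T'T^{-1}T',
\end{equation}
and such that $e^{\kappa t}T(t)$ is constant for large $t$. Let $k$ be a gain which
is continuous on $\mathbb{R}$, is strictly increasing on $[a,+\infty)$, and has
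$\rho_{k}(q)>0$. Put
$$S(t):=\int_{0}^{+\infty}k'(x)T(t+x)\,dx.$$
Then the family of operators $e^{-qt}\big(S(t)^{-1}-\rho_{k}(q)T(t)^{-1}\big)$ is
nondecreasing in $t$.
\end{Lemma}

\subsection{Proof of Proposition \ref{p:mono}}
$\\$

If $\rho_{k}(q)=0$, then $(\log k)'\geq q$ on $(a,+\infty)$ by concavity. Hence
$k(x+y)\geq e^{qy}k(x)$ for $y\geq0$, and so
$K^{k}_{\xi}(t+y)\geq e^{qy}K^{k}_{\xi}(t)$, as required. From now on we assume
$\rho_{k}(q)>0$.

Let $\tau$ be a smooth plurisubharmonic exhaustion function of $D$, and put
$\Omega_{j}:=\{\tau<j\}$. By convolution, choose smooth plurisubharmonic functions
$\varphi_{j}>\varphi$ on $\Omega_{j+1}$ which decrease to $\varphi$. Put
$$k_{j}(x):=k(x)(1-e^{-j(x-a)})_{+}.$$
Each $k_{j}$ is a gain as in Lemma \ref{l:hilbert}. Also $k_{j}\uparrow k$ and
$\rho_{k_{j}}(q)\to\rho_{k}(q)$.

\medskip
\emph{Step 1: soft cut-offs.}
Fix a large $j$ and $\kappa\geq q$. Let $\chi$ be a smooth convex function which
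vanishes exactly on $(-\infty,0]$ and equals $x-1$ for $x\geq2$. On
$A^{2}(\Omega_{j})$ define $T(t)$ by
$$\langle T(t)f,g\rangle=\int_{\Omega_{j}}f\bar{g}e^{-\Phi}\dl,\qquad
\Phi:=\kappa\chi(\varphi_{j}+t).$$
As $\varphi_{j}$ is bounded on $\Omega_{j}$, this is a smooth family of bounded,
positive, invertible operators. Clearly $T'\leq0$, and $e^{\kappa t}T(t)$ is
constant for large $t$.

The second inequality in \eqref{e:curv} is Berndtsson's \cite{B09}, and we recall
the argument. Let $b:=\kappa\chi'(\varphi_{j}+t)$ and
$b':=\kappa\chi''(\varphi_{j}+t)$. Let $P$ be the Bergman projection of
$L^{2}(\Omega_{j},e^{-\Phi})$, whose norm we denote by $\|\cdot\|_{\Phi}$. Then
$T^{-1}T'f=-P(bf)$, and so
\begin{align*}
\langle(T''-T'T^{-1}T')f,f\rangle
&=\int_{\Omega_{j}}(b^{2}-b')|f|^{2}e^{-\Phi}\dl-\|P(bf)\|^{2}_{\Phi}\\
&=\|bf-P(bf)\|^{2}_{\Phi}-\int_{\Omega_{j}}b'|f|^{2}e^{-\Phi}\dl.
\end{align*}
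The function $bf-P(bf)$ is the minimal solution of $\bar\partial u=\omega$, where
$\omega:=b'f\bar\partial\varphi_{j}$, and we have
$i\bar\omega\wedge\omega\leq b'|f|^{2}\,i\partial\bar\partial\Phi$.
H\"ormander's estimate (see \cite{Dem}) states that on a pseudoconvex open set, a
$\bar\partial$-closed $(0,1)$-form with
$i\bar\omega\wedge\omega\leq H\,i\partial\bar\partial\Phi$ admits a solution with
$\|u\|_{\Phi}^{2}\leq\int He^{-\Phi}\dl$. Thus the expression above is nonpositive.

We apply Lemma \ref{l:hilbert} with the gain $k_{j}$. The quadratic form of $S(t)$
is the $L^{2}$ integral with weight
$$\int_{0}^{+\infty}k_{j}'(x)e^{-\kappa\chi(\varphi_{j}+t+x)}dx.$$
As $\kappa\to+\infty$, this weight decreases to $k_{j}(-\varphi_{j}-t)$, and
$e^{-\Phi}$ decreases to $\mathbb{I}_{\{\varphi_{j}\leq-t\}}$. If
$e_{\xi}\in A^{2}(\Omega_{j})$ represents $\xi$, then
$$\langle T^{-1}e_{\xi},e_{\xi}\rangle=\sup_{f\neq0}\frac{|\xi(f)|^{2}}{\langle Tf,f\rangle},$$
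and likewise for $S$. Hence $\langle T(t)^{-1}e_{\xi},e_{\xi}\rangle$ and
$\langle S(t)^{-1}e_{\xi},e_{\xi}\rangle$ increase to
$$A_{j}(t):=\sup_{f}\frac{|\xi(f)|^{2}}{\int_{\Omega_{j}\cap\{\varphi_{j}\leq-t\}}|f|^{2}\dl},
\qquad
B_{j}(t):=\sup_{f}\frac{|\xi(f)|^{2}}{\int_{\Omega_{j}}|f|^{2}k_{j}(-\varphi_{j}-t)\dl}.$$
Here $f$ runs over the elements of $A^{2}(\Omega_{j})$ with $\xi(f)\neq0$. Both
numbers are finite once $\varphi_{j}(z_{0})<-t-a$. We conclude that
\begin{equation}\label{e:approx}
e^{-qt}\big(B_{j}(t)-\rho_{k_{j}}(q)A_{j}(t)\big)\ \text{ is nondecreasing for }
t<-\varphi_{j}(z_{0})-a.
\end{equation}

\medskip
\emph{Step 2: passage to the limit.}
Since $\varphi_{j}(z_{0})\to-\infty$, it remains to show that
$B_{j}(t)\to K^{k}_{\xi}(t)$ and $A_{j}(t)\to K_{\xi}(t)$ for each $t$. We treat
$B_{j}$. The proof for $A_{j}$ is the same, with $a=0$ and the weight
$\mathbb{I}_{\{\varphi_{j}\leq-t\}}$.

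The set $L_{j}:=\{\tau\leq j,\ \varphi_{j}\leq-t-a\}$ is a compact subset of
$D_{t+a}$, and it contains $z_{0}$ in its interior for large $j$. It coincides with
its plurisubharmonic hull in the pseudoconvex set $\Omega_{j+1}$. By the Oka--Weil
theorem in the form \cite[Theorem 4.3.2]{Hor}, every function holomorphic near such
a compact set is a uniform limit on it of functions in $\Oo(\Omega_{j+1})$. This
applies to every $f\in\Oo(D_{t+a})$. The weight
$$w_{j}:=\mathbb{I}_{\Omega_{j}}k_{j}(-\varphi_{j}-t)$$
is bounded, vanishes outside $L_{j}$, and is at most $k(-\varphi-t)$. Hence
$B_{j}(t)\geq K^{k}_{\xi}(t)$ for large $j$.

Conversely, choose $f_{j}\in A^{2}(\Omega_{j})$ with $\int|f_{j}|^{2}w_{j}\dl\leq1$
and $|\xi(f_{j})|^{2}\geq B_{j}(t)-1/j$. The weights $w_{j}$ increase to
$k(-\varphi-t)$ almost everywhere. The open sets
$\Omega_{j}\cap\{\varphi_{j}<-t-a-1/j\}$ increase to $D_{t+a}$. So on each compact
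subset of $D_{t+a}$, the $w_{j}$ are eventually bounded below by a fixed positive
constant. By Montel's theorem, every subsequence of $\{f_{j}\}$ has a further
subsequence converging locally uniformly to some $f\in\Oo(D_{t+a})$. By Fatou's
lemma, $\int_{D_{t+a}}|f|^{2}k(-\varphi-t)\dl\leq1$. Thus
$\limsup_{j}B_{j}(t)\leq K^{k}_{\xi}(t)$.

Letting $j\to+\infty$ in \eqref{e:approx} completes the proof. \qed

\section{Proofs of preparatory results}\label{s:prep}

\subsection{Proof of Lemma \ref{l:hilbert}}\label{sub:hilbert}
$\\$

We write $Q[f]:=\langle Qf,f\rangle$ for a self-adjoint operator $Q$. Put
$$U(t):=e^{qt}T(t),\qquad G(t):=-U'(t).$$
Expanding both sides shows that \eqref{e:curv} is equivalent to
\begin{equation}\label{e:curvU}
G+qU\geq0,\qquad G'\geq-GU^{-1}G.
\end{equation}

\medskip
\emph{Step 1: some scalar functions.}
The gain $k$ is locally absolutely continuous. Identities involving derivatives of
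functions built from $k$ are meant almost everywhere. For $x\geq0$ let
$$m(x):=k'(x)e^{-qx},\qquad M(x):=\int_{x}^{+\infty}m(y)\,dy>0,\qquad
W(x):=\int_{x}^{+\infty}k(y)e^{-qy}dy,$$
and
$$\mu:=\frac{m}{M},\qquad h(x):=\frac{k(x)e^{-qx}}{W(x)}.$$
Integration by parts gives $M=(q-h)W$. In particular $0\leq h<q$. Since $k(0)=0$,
we also have $h(0)=0$ and $M(0)=1/\rho_{k}(q)$. Differentiating $h$, we find
\begin{equation}\label{e:h}
h'=\frac{m}{W}-qh+h^{2}=(\mu-h)(q-h).
\end{equation}
On $[0,a]$ we have $h=0$. For $x>a$,
$$\frac{1}{h(x)}=\int_{0}^{+\infty}\frac{k(x+y)}{k(x)}e^{-qy}dy$$
is nonincreasing, because $k$ is log-concave. So $h'\geq0$, and \eqref{e:h} yields
\begin{equation}\label{e:muh}
\mu\geq h.
\end{equation}

\medskip
\emph{Step 2: reduction to an integral inequality.}
Let
$$\Sigma(t):=e^{qt}S(t)=\int_{0}^{+\infty}m(x)U(t+x)\,dx.$$
We must show that $(\Sigma^{-1})'\geq(U^{-1})'/M(0)$. By translation it suffices to
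do this at $t=0$. There it reads
$$\Sigma(0)^{-1}\Big(\int_{0}^{+\infty}mG\,dx\Big)\Sigma(0)^{-1}
\geq\frac{1}{M(0)}U(0)^{-1}G(0)U(0)^{-1}.$$
Fix a vector $f$, and define
$$v(x):=\frac{1}{M(x)}U(x)^{-1}\int_{x}^{+\infty}m(y)U(y)f\,dy,$$
so that $U(0)^{-1}\Sigma(0)f=M(0)v(0)$. Evaluated on the vector $\Sigma(0)f$, the
desired inequality becomes
\begin{equation}\label{e:goal}
\int_{0}^{+\infty}m(x)\,G(x)[f]\,dx\geq M(0)\,G(0)[v(0)].
\end{equation}

\medskip
\emph{Step 3: proof of \eqref{e:goal}.}
Put $u:=f-v$ and $w:=U^{-1}Gv$. Then $v'=w-\mu u$ and $u'=\mu u-w$. Consider the
locally absolutely continuous function
$$L:=M\big(G[v]+h\,U[u]\big).$$
By \eqref{e:curvU} we have $G'[v]\geq-U[w]$, and moreover
$\langle Gv,w\rangle=U[w]$. Hence
\begin{align*}
(G[v])'&\geq U[w]-2\mu\re\langle Gv,u\rangle,\\
(U[u])'&=-G[u]-2\re\langle Uu,w\rangle+2\mu U[u].
\end{align*}
We also have $M'=-\mu M$ and $G[f]=G[v]+2\re\langle Gv,u\rangle+G[u]$. Adding up,
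we get
\begin{align*}
\frac{L'+mG[f]}{M}
&\geq U[w]-2h\re\langle Uu,w\rangle+(\mu-h)G[u]+(h'+\mu h)U[u]\\
&=U[w-hu]+(\mu-h)G[u]+\big(h'+h(\mu-h)\big)U[u]\\
&=U[w-hu]+(\mu-h)\,(G+qU)[u],
\end{align*}
where the last line uses \eqref{e:h}. By \eqref{e:curvU} and \eqref{e:muh}, both
terms are nonnegative. Thus $L'+mG[f]\geq0$.

For large $x$ and $y\geq x$ we have $U(y)=e^{-(\kappa-q)(y-x)}U(x)$. So $v(x)$ is a
multiple of $f$ with coefficient in $(0,1]$, and $U$ and $G$ stay bounded. Since
$h<q$ and $M(x)\to0$, it follows that $L(x)\to0$ as $x\to+\infty$. Finally
$L(0)=M(0)G(0)[v(0)]$, because $h(0)=0$. Integrating $L'+mG[f]\geq0$ over
$(0,+\infty)$ gives \eqref{e:goal}. \qed

\subsection{Proof of Lemma \ref{l:dual}}
$\\$

By Krull's intersection theorem, $\cap_{N}(E+\m^{N})=E$. So a germ lies in $E$ if
and only if every $\xi\in E^{\perp}$ vanishes on it. Each functional is bounded on
$A^{2}(D_{t})$, with squared norm $K_{\xi}(t)$. Hence
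$X:=\{f\in A^{2}(D_{t}):(f,z_{0})\in E\}$ is closed, and the vectors representing
the elements of $E^{\perp}$ form a dense subspace of $X^{\perp}$.

Both sides of the first formula therefore equal the squared distance from $f$ to
$X$. Both sides of the second formula equal the squared norm of the projection to
$X$ of the vector representing $\xi$. \qed

\subsection{Proof of Lemma \ref{l:jet}}
$\\$

Let $\sigma$ be a smooth cut-off function equal to $1$ near $z_{0}$, supported in a
neighbourhood on which $g$ is defined and $|g|^{2}e^{-q\varphi}$ is integrable. By
H\"ormander's theorem with the weight $q\varphi+2(n+N)\log|z-z_{0}|+|z|^{2}$, there
is a solution of $\bar\partial u=g\bar\partial\sigma$ with
$$\int_{D}|u|^{2}|z-z_{0}|^{-2(n+N)}e^{-q\varphi}\dl<+\infty.$$
Then $u$ is holomorphic near $z_{0}$ and $(u,z_{0})\in\m^{N+1}$. As $D$ is bounded,
$f:=\sigma g-u$ has the required properties. \qed

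\section{Discussion of the sharpness}

\subsection{The rate in inequality \eqref{e:rate}}\label{sub:rate}
$\\$

Take $\varphi$ as in \eqref{e:example} and $F=1$, with $1<\alpha<p<q<\beta$. Then
$c=\beta$, $J=\m$, and $D_{t}$ is a disc of area
$\pi\exp(-\max\{\alpha t,\ \alpha R+\beta(t-R)\})$. By rotational symmetry, $f=1$ is
extremal for $\Theta(t)$. A direct integration gives
$$\Theta(t)=\frac{\alpha}{\alpha-1}
-\Big(\frac{1}{\alpha-1}-\frac{1}{\beta-1}\Big)e^{-(\alpha-1)(R-t)_{+}}.$$
We may take $C_{2}=\pi$ and
$C_{3}=\pi\big(\frac{q}{q-\alpha}+\frac{q}{\beta-q}\big)e^{(q-\alpha)R}$.

Suppose that \eqref{e:rate} held with a number $\delta>q-p$ in place of $q-p$, even
with an extra constant in front of $C_{3}/C_{2}$. Choose $\alpha<p$ and
$\varepsilon\in(0,1)$ with $\delta(1-\varepsilon)>q-\alpha$. Put
$t=(1-\varepsilon)R$ and let $R\to+\infty$. The left side tends to $1-1/\alpha$ and
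the right side tends to $1-1/p$, which is a contradiction.

\subsection{A remark on the infimum in $\Theta$}
$\\$

In Theorem \ref{t:exact}$(b)$ one cannot keep $f=F$ fixed, because $F$ also sees the
singularities of $\varphi$ away from $z_{0}$. Let $D=\Delta^{2}$, $z_{0}=0$, $F=1$,
$1<\alpha<\beta$, and
$$\varphi=\frac1\beta\log|z_{1}|^{2}+\frac1\alpha\log\Big|\frac{2z_{2}-1}{4}\Big|^{2}.$$
Then $c=\beta$. Integrating first in $z_{1}$ shows that
$e^{\alpha t}\lambda_{2}(D_{t})$ has a finite positive limit. Since
$C_{F}(D_{t})\leq\lambda_{2}(D_{t})$, the quotient for $f=F$ has lower limit at
least $\frac{\alpha}{\alpha-1}>\frac{c}{c-1}$.

\subsection{A remark on the gain}
$\\$

Log-concavity cannot simply be dropped from Proposition \ref{p:mono}. Let
$D=\Delta$, $\varphi=\log|z|$, $\xi(f)=f(0)$, $k=1+e^{x}$ and $q=1$. Then
$\rho_{k}(1)=0$. For $t\leq0$ we have
$$e^{-t}K^{k}_{\xi}(t)=\frac{1}{\pi(e^{t}+2)},$$
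which is strictly decreasing.

\end{document}
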